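\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cent}{\mathfrak{z}}
\newcommand{\sha}{\mathbin{\widetilde{\sqcup\mkern-3mu\sqcup}}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
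\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Bowman-Bradley type theorem modulo prime powers]
{Bowman-Bradley type theorem for finite multiple zeta values modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite multiple zeta value, Bowman-Bradley theorem, supercongruence, half-spin representation}
\subjclass[2020]{Primary 11M32; Secondary 11A07, 17B10}
\begin{abstract}
Saito and Wakabayashi proved that the Bowman-Bradley sums of finite multiple zeta values, in which even entries are inserted into an alternating sequence of odd entries, vanish modulo $p$. Murahara, Onozuka, and Seki evaluated these sums modulo $p^2$ when twos are inserted between ones and threes. We evaluate them modulo $p^3$, and do the same for a second family, in which twos and fours are inserted between threes and fives. For arbitrary entries we evaluate a symmetrized sum modulo $p^2$. We then determine, for every power of $p$, exactly which sets of entries give sums whose motivic lifts are polynomials in single zeta values to that order.
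\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite multiple zeta values modulo prime powers}
For a positive integer $N$, consider the $\Q$-algebra
$\A_N=(\prod_p\Z/p^N\Z)/(\bigoplus_p\Z/p^N\Z)$,
where the product and the sum are over the primes. We write $\ve{p}$ for its element $(p)_p$.

\begin{defn}
The \emph{finite multiple zeta(-star) values} in $\A_N$ are
\begin{align*}
\zeta_{\A_N}(k_1,\dots,k_n)&=\Biggl(\sum_{p>m_1>\dots>m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}}\Biggr)_p,\\
\zeta^\star_{\A_N}(k_1,\dots,k_n)&=\Biggl(\sum_{p>m_1\ge\dots\ge m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}}\Biggr)_p.
\end{align*}
\end{defn}

These values have a common lift for all $N$. Let $\ZZ=\bigoplus_k\ZZ_k$ be the algebra of motivic multiple zeta values \cite{Brown} modulo $\zeta(2)$, graded by weight. Throughout the paper, $\zeta(k_1,\dots,k_n)$ denotes an element of $\ZZ$, shuffle regularized if $k_1=1$. In particular $\zeta(k)=0$ unless $k$ is odd and at least $3$.

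\begin{defn}
Define $\zeta_T(k_1,\dots,k_n)\in\ZZ[[T]]$ to be
\[
\sum_{i=0}^n\zeta(k_{i+1},\dots,k_n)\sum_{l_1,\dots,l_i\ge0}\zeta(k_i+l_i,\dots,k_1+l_1)\prod_{j=1}^i(-1)^{k_j}\binom{k_j+l_j-1}{l_j}T^{l_j}.
\]
Define $\zeta_T^\star(k_1,\dots,k_n)$ to be the sum of $\zeta_T$ over all ways of keeping each comma or replacing it by a plus sign.
\end{defn}

The following theorem combines a formula proved by Jarossay \cite{Jarossay1} with the integrality theorem of Akagi, Hirose, and Yasuda \cite{AHY} and Chatzistamatiou \cite{Chatzistamatiou}. We state it in the form given by Rosen.

\begin{thm}[{\cite[Section~2]{Rosen}}]\label{thm:period}
For each $N$ there is a $\Q$-algebra homomorphism $\per_N\colon\ZZ[[T]]/(T^N)\to\A_N$ that sends $T$ to $\ve{p}$ and $\zeta_T(k_1,\dots,k_n)$ to $\zeta_{\A_N}(k_1,\dots,k_n)$.
\end{thm}

Thus every congruence modulo $T^N$ gives an identity in $\A_N$. It also gives one for the $t$-adic symmetric multiple zeta values \cite{OSY} modulo $\pi^2$. Rosen's \emph{period conjecture} says that every $\per_N$ is injective.

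\begin{ex}
We have
\begin{equation}\label{eq:depth1}
\zeta_T(k)=(-1)^k\sum_{j>k}\binom{j-1}{k-1}\zeta(j)T^{j-k}.
\end{equation}
For even $k$ this is $k\zeta(k+1)T$ modulo $T^3$. Hence $\per_3$ sends $\zeta(k+1)T$ to $\zeta_{\A_3}(k)/k$. The image in $\A_2$ is the familiar element $\beta_{k+1}\ve{p}$, where $\beta_j=(B_{p-j}/j)_p$ and $B_i$ is the $i$th Bernoulli number.
\end{ex}

\subsection{Bowman-Bradley type theorems}
Let $a$ and $b$ be odd positive integers and $c$ an even positive integer. For $(m,n)\in\Z_{\ge0}^2\setminus\{(0,0)\}$, consider the formal sum of indices
\[
S_{m,n}(a,b,c)=\sum_{\substack{n_0+\dots+n_{2m}=n\\n_0,\dots,n_{2m}\ge0}}
(\{c\}^{n_0},a,\{c\}^{n_1},b,\dots,a,\{c\}^{n_{2m-1}},b,\{c\}^{n_{2m}}),
\]
where $\{c\}^l$ stands for $l$ copies of $c$. Its weight is $k=(a+b)m+cn$. By a theorem of Bowman and Bradley \cite{BB}, the real multiple zeta value of $S_{m,n}(3,1,2)$ belongs to $\Q\pi^k$. Two finite analogues are known.

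\begin{thm}[\cite{SW,MOS}]\label{thm:known}
Put $S=S_{m,n}(a,b,c)$.
\begin{enumerate}
\item \textup{(Saito and Wakabayashi)} We have $\zeta_{\A_1}(S)=\zeta_{\A_1}^\star(S)=0$.
\item \textup{(Murahara, Onozuka, and Seki)} If $(a,b,c)=(3,1,2)$, then $\zeta_{\A_2}(S)$ and $\zeta_{\A_2}^\star(S)$ are explicit rational multiples of $\beta_{k+1}\ve{p}$.
\end{enumerate}
\end{thm}

Ono, Sakurada, and Seki \cite{OSS} proved the symmetric counterpart of (2). When $\{a,b\}=\{1,3\}$ and $n=0$, Hirose, Murahara, and Saito \cite{HMS} and Fujita \cite{Fujita1} evaluated the symmetric values modulo $t^3$, and Fujita \cite{Fujita2} evaluated the finite values in $\A_3$. (These papers and \cite{MOS} write indices in the opposite order to ours.) Computations reported in \cite{MOS} suggest that (2) fails for general entries, for instance for alternating ones and fives.

This leaves the question of which entries admit such an evaluation, and modulo which power of $p$. The following answer is a consequence of our main theorem, which also gives explicit formulas.

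\begin{thm}\label{thm:BB}
Put $S=S_{m,n}(a,b,c)$.
\begin{enumerate}
\item If $\{a,b\}=\{3,5\}$ and $c\in\{2,4\}$, then $\zeta_{\A_2}(S)$ and $\zeta_{\A_2}^\star(S)$ belong to $\Q\beta_{k+1}\ve{p}$ for all $(m,n)$.
\item If $\{a,b\}=\{3,5\}$ and $c=2$, then $\zeta_{\A_3}(S)$ and $\zeta_{\A_3}^\star(S)$ are polynomials over $\Q$ in the values $\zeta_{\A_3}(j)$ for all $(m,n)$.
\item Assume the period conjecture, and let $a\ne b$. Then the conclusion of \textup{(1)} holds in no other case except $\{a,b\}=\{1,3\}$, $c=2$. The conclusion of \textup{(2)} holds in no other case, and its analogue in $\A_4$ never holds.
\end{enumerate}
\end{thm}

\subsection{Statement of the main theorem}
We use the notation of \cite{SW}. Let $\HH^1=\Q\langle z_1,z_2,\dots\rangle$, and let $\sha$ be Muneta's product \cite{Muneta}, which shuffles the letters $z_k$. Let $Z_T,\bar{Z}_T\colon\HH^1\to\ZZ[[T]]$ be the linear maps that send $z_{k_1}\dotsm z_{k_n}$ to $\zeta_T(k_1,\dots,k_n)$ and $\zeta_T^\star(k_1,\dots,k_n)$ respectively, and $1$ to $1$.

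For $(m,n)\ne(0,0)$, let $I_{m,n}$ consist of the sequences
\[
\ve{a}=(a_1,\dots,a_m;b_1,\dots,b_m;c_1,\dots,c_n)
\]
of positive integers with all $a_i,b_i$ odd and all $c_j$ even. Write $\ve{a}'$ for the sequence obtained by exchanging the $a$'s and the $b$'s, and put
\[
z_{\ve{a}}=\sum_{\sigma,\tau\in\sym_m}z_{a_{\sigma(1)}}z_{b_{\tau(1)}}\dotsm z_{a_{\sigma(m)}}z_{b_{\tau(m)}}\sha z_{c_1}\sha\dotsb\sha z_{c_n}.
\]
The main theorem of \cite{SW} says that $z_{\ve{a}}$ vanishes under both $\zeta_{\A_1}$ and $\zeta_{\A_1}^\star$.

\begin{defn}
Let $\RR=\Q[\zeta(3),\zeta(5),\dots]\subset\ZZ$. Let $A$ and $B$ be nonempty sets of odd positive integers and $C$ a set of even positive integers. Define $N(A,B,C)$ to be the supremum of the integers $N$ such that
\[
Z_T(z_{\ve{a}})\in\RR[T]+T^N\ZZ[[T]]
\]
for every $\ve{a}$ with all $a_i\in A$, $b_i\in B$, and $c_j\in C$.

For $a\in\{1,3\}$, we say that $(A,B)$ is \emph{exceptional of type $a$} if one of the two sets is $\{a\}$ and the other is $\{a+2\}$ or $\{a,a+2\}$.
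\end{defn}

We need generating series for the exceptional pairs. Let $a\in\{1,3\}$, $b=a+2$, and $d=a+1$. Take indeterminates $v$, $w$, and $t_c$ for even $c$ with $2\le c\le d$, and put
\[
F=\sum_{m,n\ge0}Z_T\Bigl((vz_az_a+wz_az_b)^m\sha\bigl(\textstyle\sum_ct_cz_c\bigr)^n\Bigr).
\]
Define $F'$ in the same way with $z_bz_a$ in place of $z_az_b$. Up to nonzero rational factors, the nonconstant coefficients of $F$ and $F'$ are the $Z_T(z_{\ve{a}})$ and $Z_T(z_{\ve{a}'})$ with $a_i=a$, $b_i\in\{a,b\}$, and $c_j\le d$.

Choose algebraic functions $\alpha_1,\dots,\alpha_d$ of the indeterminates such that
\begin{equation}\label{eq:alpha}
\Bigl(1+\sum_ct_cs^{-c}\Bigr)^2-vs^{-2a}-ws^{-2d}=\prod_{i=1}^d(1-\alpha_i^2s^{-2}).
\end{equation}
Put $\Pi=\alpha_1\dotsm\alpha_d$, so that $\Pi^2=t_d^2-w$, and put $r=t_d/\Pi$. Let $u=\sqrt{v}$ if $a=1$ and $u=0$ if $a=3$. For $\varepsilon\in\{\pm1\}^d$, write
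\[
\sgn\varepsilon=\varepsilon_1\dotsm\varepsilon_d,\qquad
\mu_\varepsilon=(u+\varepsilon_1\alpha_1+\dots+\varepsilon_d\alpha_d)/2.
\]
Finally, set
\begin{gather*}
\eta(\mu)=\sum_{k\ge3}\zeta(k)\mu^{k-1},\qquad
G(\mu,\nu)=\sum_{k+l\text{ even}}\zeta(k,l)\mu^{k-1}\nu^{l-1},\\
\Sigma=\frac1d\sum_\varepsilon\eta(\mu_\varepsilon),\qquad
\Delta=\frac1d\sum_\varepsilon(\sgn\varepsilon)\eta(\mu_\varepsilon),\\
\Lambda=2\sum_{i=1}^d\eta(\alpha_i),\qquad
\Gamma=\frac1d\sum_\varepsilon(\sgn\varepsilon)\sum_{i=1}^dG(\varepsilon_i\alpha_i,\mu_\varepsilon).
\end{gather*}
Identities between these series are understood weight by weight.

\begin{thm}[Main theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\ve{a}\in I_{m,n}$, and let $k$ be the sum of its entries. Then $Z_T(z_{\ve{a}})$ and $\bar{Z}_T(z_{\ve{a}})$ are divisible by $T$. Modulo $T^2$ we have $\bar{Z}_T(z_{\ve{a}})\equiv(-1)^{n+1}Z_T(z_{\ve{a}'})$ and
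\[
Z_T(z_{\ve{a}})+Z_T(z_{\ve{a}'})\equiv(-1)^{n+1}\frac{2k\,(2m+n-1)!}{\binom{2m}{m}}\zeta(k+1)T.
\]
\item For $a\in\{1,3\}$, we have $FF'\equiv\exp(-\Lambda T)$ and
\begin{equation}\label{eq:main}
F\equiv1+(r\Delta-\Sigma)T+\Bigl(\frac{\Sigma^2+\Delta^2}{2}+r(r\Delta^2-2\Sigma\Delta+\Gamma)\Bigr)T^2
\end{equation}
modulo $T^3$. The analogues of $F$ and $F'$ for $\bar{Z}_T$ are congruent modulo $T^3$ to $1/F'$ and $1/F$ respectively, with each $t_c$ replaced by $-t_c$.
\item We have
\[
N(A,B,C)=\begin{cases}
\infty&\text{if $A\cup B$ has only one element},\\
3&\text{if $(A,B)$ is exceptional of type $a$ and $C\subset[1,a]$},\\
2&\text{if $(A,B)$ is exceptional of type $a$ and $\max C=a+1$},\\
1&\text{otherwise}.
\end{cases}
\]
The same holds with $\bar{Z}_T$ in place of $Z_T$.
\end{enumerate}
\end{thm}

Part (1) contains the main theorem of \cite{SW}. Related identities for the indices $(a,b,\dots,a,b)$ appear in \cite{HMS,Fujita1}.

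\begin{ex}
If $a=1$ and $v=0$, then
\[
r\Delta-\Sigma=-2\sum_{m,n\ge0}\binom{m+n}{m}\zeta(4m+2n+1)(-w/4)^m(-t_2)^n,
\]
which together with part (1) gives Theorem~\ref{thm:known}~(2). The next term of \eqref{eq:main} lifts that theorem to $\A_3$. Setting $t_2=0$ recovers Theorems~1.2 and~1.3 of \cite{Fujita2}.

If $a=3$, then the coefficient of $\zeta(k+1)$ in $r\Delta-\Sigma$ is the coefficient of $X^k/k!$ in
\[
-4\prod_{i=1}^4\cosh\frac{\alpha_iX}{2}+4t_4\prod_{i=1}^4\frac{\sinh(\alpha_iX/2)}{\alpha_i}.
\]
For example, $\zeta_{\A_2}$ takes $S_{1,1}(3,5,2)$, $S_{1,1}(3,5,4)$, and $S_{2,1}(3,5,2)$ to $-\frac{145}{2}\beta_{11}\ve{p}$, $12\beta_{13}\ve{p}$, and $\frac{8865}{8}\beta_{19}\ve{p}$ respectively.
\end{ex}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies Theorem~\ref{thm:BB}]
For $\ve{a}=(a,\dots,a;b,\dots,b;c,\dots,c)$, the element $z_{\ve{a}}$ corresponds to $m!^2n!\,S_{m,n}(a,b,c)$. By part (2) of Theorem~\ref{thm:main}, the coefficients of $F$, $F'$, and their star analogues are linear in the $\zeta(j)T$ modulo $T^2$. If $t_d=0$, then $r=0$, and they are polynomials in the $\zeta(j)T$ modulo $T^3$. Applying $\per_2$ and $\per_3$ gives (1) and (2). Statement (3) follows from part (3) of Theorem~\ref{thm:main} if the maps $\per_N$ are injective.
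\end{proof}

\begin{rem}
Theorem~\ref{thm:main} and the evaluations in $\A_N$ that follow from it are unconditional. The upper bounds in part (3) concern the motivic lifts, and we can transfer them to $\A_N$ only under the period conjecture. Note also that part (3) classifies sets of entries; an individual sum may be evaluable to a higher order than its family.
\end{rem}

\section{Proof of the main theorem}
\subsection{Outline of the proof}
Write $[T^j]$ for the coefficient of $T^j$. We divide the proof into five lemmas.

\begin{lem}\label{lem:general}
Part \textup{(1)} of the main theorem holds. Moreover $N(\{a\},\{a\},C)=\infty$, and $N(A,B,C)$ does not change if $Z_T$ is replaced by $\bar{Z}_T$.
\end{lem}

\begin{lem}\label{lem:first}
Part \textup{(2)} of the main theorem holds, except possibly for the coefficient of $T^2$ in \eqref{eq:main}.
\end{lem}

\begin{lem}\label{lem:second}
The two sides of \eqref{eq:main} have the same coefficient of $T^2$.
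\end{lem}

\begin{lem}\label{lem:obstruction1}
Neither $[T]Z_T(z_{\ve{a}})$ nor $[T]Z_T(z_{\ve{a}'})$ belongs to $\RR$ in the following cases:
\begin{itemize}
\item[(a)] $\ve{a}=(a,a;b,b;\emptyset)$ with $b\ge a+4$;
\item[(b)] $\ve{a}=(a,a;b,b;\emptyset)$ with $b=a+2\ge7$;
\item[(c)] $\ve{a}=(a,b;b,b;\emptyset)$ with $b=a+2\le5$;
\item[(d)] $\ve{a}=(3,3;1,5;\emptyset)$;
\item[(e)] $\ve{a}=(a,a;b,b;c)$ with $b=a+2\le5$ and $c>b$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:obstruction2}
Let $a\in\{1,3\}$ and $b=a+2$. Then $[T^2]Z_T(z_{\ve{a}})\notin\RR$ for $\ve{a}=(a;b;a+1)$, and $[T^3]Z_T(z_{\ve{a}})\notin\RR$ for $\ve{a}=(a,a;b,b;\emptyset)$. The same holds for $\ve{a}'$.
\end{lem}

Let us deduce the main theorem. The first three lemmas give parts (1) and (2). They also give the lower bounds in part (3), because we may set $t_d=0$ in \eqref{eq:main}, where $\Pi$ stays nonzero and $r$ becomes $0$. Lemma~\ref{lem:obstruction2} shows that the values $2$ and $3$ cannot be increased.

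Suppose finally that $N(A,B,C)\ge2$ and that $A\cup B$ has more than one element. By (a) and (b), two distinct numbers taken from $A$ and $B$ form the set $\{1,3\}$ or $\{3,5\}$. After exchanging $A$ and $B$ if necessary, we have $a\in A$ and $a+2\in B$ for some $a\in\{1,3\}$. Then $a+2\notin A$ by (c). If $a=3$, it follows that $A=\{3\}$ and $B\subset\{1,3,5\}$, and (d) excludes $1\in B$. If $a=1$, it follows that $A\subset\{1,5\}$ and $B\subset\{1,3\}$, and (d) excludes $5\in A$. So $(A,B)$ is exceptional of type $a$, and (e) shows that no element of $C$ exceeds $a+1$. This proves part (3).

Our method is to substitute matrices into the motivic associator. Such substitutions are familiar in the hypergeometric case; see for example Furusho \cite{Furusho}. For the exceptional pairs the matrices lie in $\so_4$ or $\so_8$ and have a rigidity property, in the spirit of Katz \cite{Katz}, which allows us to compute in the half-spin representations. For $\so_4$ this plays the role of the factorization into two Gauss hypergeometric series in \cite{BBBL}. Comparing coproducts, as we do for Lemma~\ref{lem:second}, is Brown's method \cite{Brown}, which Charlton \cite{Charlton} applied to real sums of Bowman-Bradley type.

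\subsection{Proof of Lemma~\ref{lem:general}}
Let $\phi\in\ZZ\langle\langle x,y\rangle\rangle$ be the group-like series without linear terms in which $x^{k_1-1}y\dotsm x^{k_n-1}y$ has coefficient $\zeta(k_1,\dots,k_n)$. Put $\psi=\phi^{-1}y\phi$. We use the following known facts.
\begin{itemize}
\item[(F1)] The scheme $\Spec\ZZ$ is a pro-unipotent group. If an element $g$ acts on series by $x\mapsto x$ and $y\mapsto\psi_g$, then $\phi_{gh}=\phi_g\,g(\phi_h)$, and hence $\psi_{gh}=g(\psi_h)$. Here a subscript denotes evaluation. See \cite[Section~5]{DG} and \cite[Section~2]{Brown}.
\item[(F2)] The elements $\zeta(3),\zeta(5),\dots$ form a basis of the additive functions on this group \cite[Section~3]{Brown}.
\item[(F3)] The series $x-\psi$ is conjugate to $x-y$. This follows from a defining relation of the graded Grothendieck-Teichm\"uller group \cite[Section~5]{Drinfeld}, which contains $\Spec\ZZ$; see \cite[Chapter~25]{Andre}.
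\item[(F4)] The element $[T^j]\zeta_T(k_1,\dots,k_n)$ is the coefficient of $x^jyx^{k_1-1}y\dotsm x^{k_n-1}y$ in $\psi$, and $Z_T$ is a homomorphism for the harmonic product \cite{Jarossay2}; see also \cite{Rosen}.
\end{itemize}

Let $K$ be a field of characteristic $0$. By a \emph{point} we mean a homomorphism $g\colon\ZZ\to R$ that kills $\ZZ_k$ for all large $k$, where $R$ is a finite-dimensional local $K$-algebra with residue field $K$. The points with values in $R$ form a group. An element of $\prod_kK\otimes\ZZ_k$ can be evaluated at any point and is determined by these values.

\begin{defn}
Let $M=M(s)=1+\sum_{k\ge1}M_ks^{-k}$ be a polynomial in $s^{-1}$ whose coefficients are square matrices over $R$. Put
\[
H(M)=H(M;T)=\sum_{n\ge0}\sum_{k_1,\dots,k_n}\zeta_T(k_1,\dots,k_n)M_{k_1}\dotsm M_{k_n},
\]
and define $\bar{H}(M)$ likewise with $\zeta_T^\star$. We call $M$ \emph{balanced} if it is of size $2$ and $M_k$ is scalar for even $k$ and traceless for odd $k$. Equivalently, $M(s)^\dagger=M(-s)$, where $\dagger$ denotes the adjugate.
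\end{defn}

\begin{ex}\label{ex:generic}
Given $\ve{a}\in I_{m,n}$, take indeterminates $X_i,Y_i,U_j$ and let
\[
M=\begin{pmatrix}f&f_1\\f_2&f\end{pmatrix},\quad
f=1+\sum_jU_js^{-c_j},\quad f_1=\sum_iX_is^{-a_i},\quad f_2=\sum_iY_is^{-b_i}.
\]
Then $M$ is balanced. The product of all the indeterminates has coefficient $Z_T(z_{\ve{a}})$ in $H(M)_{11}$ and $Z_T(z_{\ve{a}'})$ in $H(M)_{22}$.
\end{ex}

\begin{prop}\label{prop:det}
If $\log\det M=\sum_k\ell_ks^{-k}$, then $\det H(M)=\exp\bigl(\sum_k\ell_k\zeta_T(k)\bigr)$. If $M$ is balanced and $M^-$ is obtained by negating $M_k$ for all even $k\ge2$, then $\bar{H}(M)=H(M^-)/\det H(M^-)$.
\end{prop}

\begin{proof}
Replace $\zeta_T(k_1,\dots,k_n)$ by $\sum_{L\ge m_1>\dots>m_n\ge1}s_{m_1}^{-k_1}\dotsm s_{m_n}^{-k_n}$, where the $s_i$ are indeterminates. Then $H(M)$ becomes $M(s_L)\dotsm M(s_1)$, and $\bar{H}(M)$ becomes the same product for $(2-M)^{-1}=M^-/\det M^-$. Both identities are now clear. As $L$ varies, these sums give the embedding of the harmonic algebra as quasi-symmetric functions \cite{Hoffman}. The identities therefore hold in that algebra, and (F4) completes the proof.
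\end{proof}

If $M$ has size $l$, let $x$ and $y$ act on $V=R[[s]]^l$ by
\[
x\xi=s\xi,\qquad y\xi=\Res_{s=0}M(s)\xi(s).
\]
On constant vectors, the word $x^jyx^{k_1-1}\dotsm yx^{k_n-1}$ acts as $s^jM_{k_1}\dotsm M_{k_n}$. Define a linear map $\ev$ by
\[
\ev(x^jyx^{k_1-1}y\dotsm x^{k_n-1}y)=T^jM_{k_1}\dotsm M_{k_n},
\]
and by $0$ on words that do not end in $y$. Fix a point $g$ and put
\[
P^\circ=\sum_{n\ge0}\sum_{k_1,\dots,k_n}\zeta(k_1,\dots,k_n)_gM_{k_1}\dotsm M_{k_n}.
\]
If a polynomial $\rho$ in $x,y$ acts on constant vectors as the matrix $\rho(s)$, then
\begin{equation}\label{eq:ev}
\ev(\rho\,y\phi_g)=\rho(T)P^\circ.
\end{equation}
Let $P(s)$ be the matrix by which $\phi_g^{-1}$ acts on constant vectors. Then (F4) gives
\begin{equation}\label{eq:factor}
H_g(M;T)=\ev(\psi_g)=P(T)P^\circ.
\end{equation}

For balanced $M$, we equip $V$ with the bilinear form
\[
\langle\xi,\xi'\rangle=\Res_{s=0}\det\bigl(\xi(-s),M(s)\xi'(s)\bigr).
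\]
It is symmetric, because $\det(J\xi,\xi')=\det(\xi,J^\dagger\xi')$ for any matrix $J$ and the residue changes sign under $s\mapsto-s$. The operator $x$ is skew. Write $\xi\wedge\xi'$ for the skew operator $\omega\mapsto\langle\xi,\omega\rangle\xi'-\langle\xi',\omega\rangle\xi$. Since $\langle\xi,\omega\rangle=\det(\xi,y\omega)$ for constant $\xi$, we have $y=e_1\wedge e_2$, where $e_1,e_2$ is the standard basis. Hence the group-like element $\phi_g$ acts as an isometry.

Let $[\,\cdot\,]_-$ denote the part of a Laurent series with negative powers of $s$.

\begin{prop}\label{prop:cocycle}
Let $M$ be balanced, let $g,h$ be points, and put
\[
M^g=1+\bigl[H_g(M;-s)^\dagger M(s)H_g(M;s)\bigr]_-.
\]
\begin{enumerate}
\item We have $H_g(M;0)=1$, and $\psi_g$ acts on $V$ as $H_g(M;s)e_1\wedge H_g(M;s)e_2$.
\item The polynomial $M^g$ is balanced, its degree is at most that of $M$, its coefficient $M_1^g$ is conjugate to $M_1$, and $\det M^g=\det M$.
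\item We have $H_{gh}(M)=H_g(M)H_h(M^g)$.
\end{enumerate}
\end{prop}

\begin{proof}
The coefficient of a word of length $k$ in $\phi^{-1}$ is $(-1)^k$ times that of the reversed word in $\phi$. Since $M_k^\dagger=(-1)^kM_k$ and $\dagger$ is a linear anti-automorphism, we get $P(0)=(P^\circ)^\dagger$. So $H_g(M;0)$ is the scalar $\det P(0)$. Its square is $1$ by Proposition~\ref{prop:det} and \eqref{eq:depth1}, and it is $1$ modulo the maximal ideal of $R$. Hence $\det P(0)=1$ and $P^\circ=P(0)^{-1}$. As $\psi_g=Pe_1\wedge Pe_2$, this proves (1).

Let $\tilde{M}_k$ be the matrix of $y\phi_gx^{k-1}\phi_g^{-1}$ on constant vectors, and put $\tilde{M}=1+\sum_k\tilde{M}_ks^{-k}$. For constant $\xi,\xi'$ we have $\det(\xi,\tilde{M}_k\xi')=\langle P\xi,s^{k-1}P\xi'\rangle$. Therefore
\[
\tilde{M}=1+[P(-s)^\dagger M(s)P(s)]_-,\qquad M^g=P(0)\tilde{M}P(0)^{-1}.
\]
Clearly $\tilde{M}_1=M_1$. For large $L$, the operators $x$ and $y$ act on the free module $V/s^LV$. On it we have, for a scalar variable $X$,
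\[
\det(X-x+y)=X^{2L}\det M(X),\qquad\det(X-x+\psi_g)=X^{2L}\det\tilde{M}(X).
\]
Thus (F3) gives $\det M^g=\det M$. The other assertions in (2) follow from the definition of $M^g$.

Finally, $g$ sends the word $x^jyx^{k_1-1}y\dotsm x^{k_n-1}y$ to
\[
x^j\phi_g^{-1}(y\phi_gx^{k_1-1}\phi_g^{-1})\dotsm(y\phi_gx^{k_n-1}\phi_g^{-1})y\phi_g.
\]
By \eqref{eq:ev}, the map $\ev$ sends this to
\[
T^jP(T)\tilde{M}_{k_1}\dotsm\tilde{M}_{k_n}P(0)^{-1}=H_g(M)\,T^jM^g_{k_1}\dotsm M^g_{k_n}.
\]
Words ending in $x$ still end in $x$ after applying $g$. So (3) follows by applying $\ev$ to $\psi_{gh}=g(\psi_h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Take $M$ as in Example~\ref{ex:generic}. Proposition~\ref{prop:cocycle}~(1) gives $H(M)\equiv1\pmod{T}$. Hence $Z_T(z_{\ve{a}})$ is divisible by $T$, and
\[
\tr H(M)-2\equiv\log\det H(M)\pmod{T^2}.
\]
In the series
\[
\log\det M=2\log f-\sum_{i\ge1}\frac{(f_1f_2)^i}{if^{2i}},
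\]
the product of all the indeterminates has coefficient $2(-1)^{n+1}(2m+n-1)!\binom{2m}{m}^{-1}s^{-k}$. Proposition~\ref{prop:det} and \eqref{eq:depth1} now give the formula for $Z_T(z_{\ve{a}})+Z_T(z_{\ve{a}'})$.

The formula for $\bar{H}$ in Proposition~\ref{prop:det} gives $\bar{H}(M)_{11}\equiv2-H(M^-)_{22}$ modulo $T^2$, which completes part (1). It also shows that $Z_T$ and $\bar{Z}_T$ define the same $N(A,B,C)$, since $(\det H(M^-))^{\pm1}$ has coefficients in $\RR[[T]]$.

If all $a_i$ and $b_i$ are equal, then $z_{\ve{a}}$ is a multiple of a sum over all orderings of its entries. Proposition~\ref{prop:det} for matrices of size $1$ expresses its value as a polynomial in the $\zeta_T(j)\in\RR[[T]]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:first}}\label{sec:first}
In this subsection and the next, $a\in\{1,3\}$, $b=a+2$, and $d=a+1$. We take for $K$ the algebraic closure of the field generated over $\Q$ by $v$, $w$, and the $t_c$, and put
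\[
M=\begin{pmatrix}f&s^{-a}\\vs^{-a}+ws^{-b}&f\end{pmatrix},\qquad f=1+\sum_ct_cs^{-c}.
\]
Then $F=H(M)_{11}$, $F'=H(M)_{22}$, and $\det M$ is \eqref{eq:alpha}. The special feature of this $M$ is that $M^g$ is always conjugate to it.

\begin{prop}\label{prop:rigid}
For each point $g$ there is a matrix $Q_g(s)$ over $R[[s]]$, congruent to $1$ modulo the maximal ideal of $R$, which acts on $V$ as an isometry and satisfies
\[
\psi_g=Q_gyQ_g^{-1}\text{ on }V,\qquad H_g(M)=Q_g(T)Q_g(0)^{-1},\qquad Q_{gh}=Q_gQ_h.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cocycle}~(2), we have $M^g=\tilde{f}+Js^{-a}+J's^{-b}$, where $J,J'$ are traceless and $\tilde{f}$ is an even scalar polynomial in $s^{-1}$ of degree at most $d$. Moreover
\[
\tilde{f}^2-(Js^{-a}+J's^{-b})^2=f^2-vs^{-2a}-ws^{-2d},
\]
and $J^2=v$ if $a=1$. Comparing the terms up to $s^{-d}$ gives $\tilde{f}=f$. The remaining terms give
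\[
J^2=v,\qquad JJ'+J'J=w,\qquad J'^2=0.
\]
Thus $J$ and $J'$ have the matrices $M_a$ and $M_b$ in the basis $(JJ'e_1/w,\,J'e_1/w)$, which is congruent to $(e_1,e_2)$. After rescaling we obtain $C_g\in\mathrm{SL}_2(R)$, congruent to $1$, with $M^g=C_gMC_g^{-1}$. It is unique, because only scalars commute with $M_a$ and $M_b$.

Put $Q_g(s)=H_g(M;s)C_g$. The defining property of $C_g$ is equivalent to
\begin{equation}\label{eq:isometry}
[Q_g(-s)^\dagger M(s)Q_g(s)]_-=[M]_-,
\end{equation}
which says that $Q_g$ is an isometry. The first two formulas now follow from Proposition~\ref{prop:cocycle}~(1). By part (3) of that proposition, $H_{gh}(M;s)C_gC_h=Q_gQ_h$. This is an isometry, so $C_{gh}=C_gC_h$ by uniqueness, and the third formula follows.
\end{proof}

Let $W$ be the quotient of $K[[s]]^2$ by the radical of the form, that is, by the vectors $\xi$ for which $M\xi$ has no pole. The matrix $s^bM$ has elementary divisors $1$ and $s^2$ over $K[[s]]$, since $w\ne0$ and $t_d^2\ne w$. So $\dim W=2d$, and $x\in\so(W)$ has two Jordan blocks, of sizes $b$ and $a$.

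Complete $x$ to an $\mathfrak{sl}_2$-triple in $\so(W)$. This grades every representation of $\so(W)$ so that $x$ has degree $2$. It also gives an orthogonal decomposition $W=W_b\oplus W_a$ into irreducible modules of dimensions $b$ and $a$; write $x=x_b+x_a$ accordingly. By the Clebsch-Gordan rule, the irreducible summands of $\so(W)=\bigwedge^2W$ have dimensions $3,3$ if $a=1$, and $3,3,3,5,7,7$ if $a=3$. The centralizer $\cent$ of $x$ in $\so(W)$ therefore has a basis of degrees
\begin{equation}\label{eq:degrees}
2,2\quad\text{if }a=1,\qquad\qquad2,2,2,4,6,6\quad\text{if }a=3.
\end{equation}
The matrix $q_g=\log Q_g$ acts on $W\otimes R$ as an element of $\cent\otimes R$.

Let $W^1$ and $W^2$ be the parts of $W$ of degree at least $3-b$ and at least $5-b$ respectively. Then $W^1=\ker x^d$ has codimension $1$ and contains $xe_1$ and $e_2$, and $W^2=xW^1$ has codimension $3$. Hence
\[
W/W^2=K[[s]]e_1/(s^2)\oplus K[[s]]e_2/(s).
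\]
By \eqref{eq:degrees}, we have $\cent W\subset W^1$ and $\cent W^1\subset W^2$. It follows that $q_g$ and $Q_g-1$ both have the form
\begin{equation}\label{eq:shape}
\begin{pmatrix}\lambda_gs+O(s^2)&\gamma'_gs^2+O(s^3)\\\gamma_g+O(s)&\lambda'_gs+O(s^2)\end{pmatrix},
\end{equation}
with the same four coefficients. These are additive in $g$, because $Q_{gh}=Q_gQ_h$. Omitting $g$, we obtain
\begin{equation}\label{eq:entries}
F=Q_{11}(T)-\gamma Q_{12}(T),\qquad F'=Q_{22}(T),\qquad H(M)_{12}=Q_{12}(T).
\end{equation}
We also have
\begin{equation}\label{eq:linear}
\lambda+\lambda'=-\Lambda,\qquad w\gamma'=\gamma+t_d(\lambda-\lambda').
\end{equation}
The first equation comes from Proposition~\ref{prop:det}. The second is the coefficient of $s^{-a}$ in the $(1,1)$ entry of \eqref{eq:isometry}.

Two more equations come from the half-spin representations $S_\pm$ of $\so(W)$. On $W$ we have $\det(X-x+y)=X^{2d}\det M(X)$, so $x-y$ has eigenvalues $\pm\alpha_i$. We label $S_\pm$ so that the eigenvalues of $x-y$ on $S_\pm$ are $\frac12\sum_i\varepsilon_i\alpha_i$ with $\sgn\varepsilon=\pm1$.

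The restriction of $S_\pm$ to $\so(W_b)\oplus\so(W_a)$ is the tensor product of the two spin representations. They have dimensions $d$ and $d/2$, and $x_b$ and $x_a$ act on them with a single Jordan block each. Hence
\[
S_\pm\cong K[x_b,x_a]/(x_b^d,x_a^{d/2}),\qquad S_\pm/x^2S_\pm\cong K[x,x_a]/(x^2,x_a^{d/2}).
\]
The last module is free of rank $d/2$ over $K[x]/(x^2)$. For $q\in\cent$, let $\tau_\pm(q)$ be the coefficient of $x$ in the trace of $q$ on this free module.

\begin{prop}\label{prop:spin}
We have $\tau_\pm(q_g)=-\frac d2(\Sigma\pm\Delta)_g$.
\end{prop}

\begin{proof}
Let $S=S_\pm$, and consider the operator $y'=y-u/2$ on $S$. It has rank $d/2$. Indeed, if $a=1$, then $y$ has eigenvalues $\pm u,0,0$ on $W$ and hence $\pm u/2$ on $S$. If $a=3$, then $e_1,e_2$ span a totally isotropic plane, so $y=e_1\wedge e_2$ is a root vector of $\so_8$ and has rank $2$ on $S$.

The eigenvalues of $x-y'$ are the $\mu_\varepsilon$ with $\sgn\varepsilon=\pm1$. They are nonzero, because \eqref{eq:alpha} shows that the $\alpha_i$, together with $u$ if $a=1$, are algebraically independent. Thus $S=xS+E$, where $E=y'S$. By counting dimensions, $S/x^2S=K[x]/(x^2)\otimes E$.

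Put $M'=1+\sum_k(y'x^{k-1})|_E\,s^{-k}$. Then
\[
\det M'=\prod_{\sgn\varepsilon=\pm1}(1-\mu_\varepsilon/s).
\]
The map $E[[s]]\to S$ given by $s^j\xi\mapsto x^j\xi$ carries the action of $(x,y)$ attached to $M'$ to the action of $(x,y')$. Replacing $y$ by $y'$ does not change $\phi_g$, since $\log\phi_g$ is a sum of commutators. So $\phi_g^{-1}$ acts on $E$ as $P'(x)$, where $P'$ is the matrix in \eqref{eq:factor} for $M'$.

The identity $\psi_g=\exp(\ad q_g)y$ holds in $\so(W)\otimes R$ by Proposition~\ref{prop:rigid}. On $S\otimes R$ it gives $\phi_g^{-1}y'\phi_g=e^{q_g}y'e^{-q_g}$. Taking images, we see that $\phi_g^{-1}$ and $e^{q_g}$ send $E\otimes R$ to the same submodule. Therefore $e^{q_g}$ acts on $(S/x^2S)\otimes R$ as $P'(x)$ times a constant matrix. Taking determinants and using Proposition~\ref{prop:det}, we find modulo $T^2$ that
\[
1+\tau_\pm(q_g)T\equiv\frac{\det P'(T)}{\det P'(0)}=\det H_g(M')\equiv1-T\sum_{\sgn\varepsilon=\pm1}\eta(\mu_\varepsilon)_g.\qedhere
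\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
By \eqref{eq:shape} and \eqref{eq:entries}, the product $H(M)_{12}H(M)_{21}$ is divisible by $T^3$. Hence $FF'\equiv\det H(M)\equiv\exp(-\Lambda T)$ modulo $T^3$. The statement about $\bar{Z}_T$ follows from this and Proposition~\ref{prop:det}. It remains to compute $\lambda=[T]F$.

Regard $\lambda$ and $\gamma$ as linear forms on $\cent$, defined by $qe_1\equiv\lambda(q)xe_1+\gamma(q)e_2$ modulo $W^2$. Let $\cent^\circ$ be spanned by $x_a$ and the elements of $\cent$ of degree at least $4$. It has codimension $2$ by \eqref{eq:degrees}; note that $x_a=0$ if $a=1$. The forms $\lambda$ and $\gamma$ vanish on $\cent^\circ$, since $\cent^\circ W\subset W^2$. So do $\tau_\pm$, by the description of $S_\pm/x^2S_\pm$ for $x_a$ and by the grading for the other elements.

On $x$, the forms $\lambda$, $\gamma$, and $\tau_\pm$ take the values $1$, $0$, and $d/2$. So the three forms
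\[
\tau_+-\tau_-,\qquad\gamma,\qquad\lambda-(\tau_++\tau_-)/d
\]
vanish on the hyperplane $\cent^\circ+Kx$. The part of $\Delta$ of weight $b$ is $(d-1)!\,\Pi\zeta(b)$, so the first form is nonzero by Proposition~\ref{prop:spin}. By the same proposition, the functions $\gamma$ and $\lambda+\Sigma$ are $K$-multiples of $\Delta$.

We find the two constants by looking at weight $b$. The indices of weight $d$ contribute only scalar matrices to $H(M)$. In weight $b$ we therefore have $\lambda=\lambda'=-\zeta(b)\sum_i\alpha_i^d$ by \eqref{eq:linear}. Using \eqref{eq:alpha}, we find that the coefficient of $\zeta(b)$ in $\lambda+\Sigma$ is
\[
\begin{cases}
\frac12(u^2-\alpha_1^2-\alpha_2^2)=t_2&\text{if }d=2,\\[2pt]
\frac34\bigl(2\sum_{i<j}\alpha_i^2\alpha_j^2-\sum_i\alpha_i^4\bigr)=6t_4&\text{if }d=4.
\end{cases}
\]
This is $(d-1)!\,t_d$ in both cases. Only the index $(a)$ contributes to $\gamma'$ in weight $b$, and it gives $-\binom d2\zeta(b)=-(d-1)!\,\zeta(b)$. In this weight $\gamma=w\gamma'$ by \eqref{eq:linear}. We conclude that
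\begin{equation}\label{eq:lambda}
\lambda=r\Delta-\Sigma,\qquad\gamma=-w\Delta/\Pi.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:second}}
For functions $\theta,\theta'$ on points, write $\nabla\theta$ for $(g,h)\mapsto\theta_{gh}-\theta_g-\theta_h$ and $\theta\otimes\theta'$ for $(g,h)\mapsto\theta_g\theta'_h$. If $\theta$ and $\theta'$ are additive, then $\nabla(\theta\theta')=\theta\otimes\theta'+\theta'\otimes\theta$.

\begin{prop}\label{prop:Gamma}
We have $\nabla\Gamma=\Sigma\otimes\Delta-\Delta\otimes\Sigma+\Delta\otimes\Lambda$.
\end{prop}

\begin{proof}
The part of $\phi$ linear in $y$ is $\sum_k\zeta(k)(\ad x)^{k-1}y$. Comparing the terms quadratic in $y$ in $\phi_{gh}=\phi_g\,g(\phi_h)$, we obtain
\[
\nabla G(\mu,\nu)=\eta(\mu-\nu)\otimes\eta(\nu)+\bigl(\eta(\nu)-\eta(\mu-\nu)\bigr)\otimes\eta(\mu).
\]
Let $\varepsilon(i)$ be $\varepsilon$ with the $i$th sign changed. Since $\eta$ is even, we have $\eta(\varepsilon_i\alpha_i-\mu_\varepsilon)=\eta(\mu_{\varepsilon(i)})$. The second term above therefore contributes $\Delta\otimes\Lambda$ to $\nabla\Gamma$.

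If $d=2$, the $\varepsilon(i)$ are all the vectors whose sign is opposite to $\sgn\varepsilon$. If $d=4$, the $\pm\varepsilon(i)$ are all such vectors, and $u=0$. In both cases $\sum_i\eta(\mu_{\varepsilon(i)})=\Sigma-(\sgn\varepsilon)\Delta$. So the first term contributes $\Sigma\otimes\Delta-\Delta\otimes\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Put $\theta=[T^2]F=[T^2]Q_{11}-\gamma\gamma'$. From $Q_{gh}=Q_gQ_h$ and \eqref{eq:shape} we get $\nabla[T^2]Q_{11}=\lambda\otimes\lambda+\gamma'\otimes\gamma$, and so
\[
\nabla\theta=\lambda\otimes\lambda-\gamma\otimes\gamma'.
\]
By \eqref{eq:linear}, \eqref{eq:lambda}, and $-w/\Pi^2=1-r^2$, we have
\[
-\gamma\otimes\gamma'=\Delta\otimes\bigl((1+r^2)\Delta-2r\Sigma+r\Lambda\bigr).
\]
Hence
\[
\nabla\theta=\Sigma\otimes\Sigma+(1+2r^2)\Delta\otimes\Delta-r\,\Sigma\otimes\Delta-3r\,\Delta\otimes\Sigma+r\,\Delta\otimes\Lambda.
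\]
By Proposition~\ref{prop:Gamma}, the coefficient of $T^2$ on the right of \eqref{eq:main} has the same image under $\nabla$. The difference of the two is thus additive. It has only even weights, so it vanishes by (F2).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:obstruction1}}
For odd $j\ge3$, the nonzero additive function $\zeta(j)$ has nonzero differential at the identity. We may therefore fix a point $g_j(\epsilon)$, where $\epsilon^2=0$, which kills all positive weights other than $j$ and sends $\zeta(j)$ to $\epsilon$.

\begin{defn}
For $\theta\in\ZZ$, let $\theta\langle j_1,\dots,j_l\rangle$ be the coefficient of $\epsilon_1\dotsm\epsilon_l$ in the value of $\theta$ at $g_{j_1}(\epsilon_1)\dotsm g_{j_l}(\epsilon_l)$.
\end{defn}

If $\theta\in\RR$, then this number is symmetric in $j_1,\dots,j_l$, because $\RR$ is generated by additive functions. We shall show that the symmetry fails in each case. For brevity we write words as indices.

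\begin{defn}
Put $\omega_j(k)=\binom{j-1}{k-1}$ if $k<j$, and $\omega_j(k)=0$ otherwise. On indices with odd entries, define linear maps by
\begin{gather*}
\partial_j(k_1,\dots,k_n)=\sum_{i:\,k_i+k_{i+1}>j}\bigl(\omega_j(k_i)-\omega_j(k_{i+1})\bigr)(\dots,k_{i-1},k_i+k_{i+1}-j,k_{i+2},\dots),\\
\chi(k,l)=\frac{(l-k)\,(k+l+1)!}{2\,(k+1)!\,(l+1)!}.
\end{gather*}
\end{defn}

For odd $k$ and $l$ we have $[T]\zeta_T(k,l)=k\zeta(l,k+1)+l\zeta(l+1,k)$. Euler's formula, a consequence of the double shuffle relations, states that $2\zeta(i,j)=\bigl((-1)^i\binom{i+j}{i}-1\bigr)\zeta(i+j)$ in $\ZZ$ when $i+j$ is odd. It gives
\begin{equation}\label{eq:depth2}
[T]\zeta_T(k,l)=\Bigl(\chi(k,l)-\frac{k+l}{2}\Bigr)\zeta(k+l+1).
\end{equation}

\begin{prop}\label{prop:test}
Let $j_1,j_2,j_3\ge3$ be odd.
\begin{enumerate}
\item If the entries of $\ve{a}\in I_{2,0}$ add up to $j_1+j_2+j_3-1$, then
\[
\bigl([T]Z_T(z_{\ve{a}})\bigr)\langle j_1,j_2,j_3\rangle=\chi(\partial_{j_2}\partial_{j_1}z_{\ve{a}}).
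\]
\item If $k$ and $l$ are odd and $k+l=j_1+j_2-2$, then
\[
\bigl([T^2]\zeta_T(k,l)\bigr)\langle j_1,j_2\rangle=-\binom{j_2-1}{2}\bigl(\omega_{j_1}(k)-\omega_{j_1}(l)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be balanced and $g=g_j(\epsilon)$. Write $O_i$ for terms of degree at least $i$ in the entries of the $M_k$. By definition, $M^g=M+\epsilon O_2$. If $M_k=0$ for all even $k$, then \eqref{eq:depth1} gives more precisely
\begin{align}
H_g(M)&=1-\epsilon\sum_k\omega_j(k)M_kT^{j-k}+\epsilon O_2,\label{eq:Hlin}\\
M^g&=M+\epsilon\sum_{k+l>j}\bigl(\omega_j(k)-\omega_j(l)\bigr)M_kM_ls^{j-k-l}+\epsilon O_3.\label{eq:Mquad}
\end{align}
The quadratic term in \eqref{eq:Mquad} again contains only odd powers of $s$.

Let $\Xi(M)$ be the traceless part of $[T]H(M)$. Since $M_k$ is scalar for even $k$, formula \eqref{eq:depth2} gives, for every balanced $M$,
\[
\Xi_g(M)=\epsilon\sum_{\substack{k,l\text{ odd}\\k+l=j-1}}\chi(k,l)M_kM_l+\epsilon O_3.
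\]
Now take $M$ from Example~\ref{ex:generic} with $n=0$, and put $h_i=g_{j_i}(\epsilon_i)$. By Proposition~\ref{prop:cocycle},
\[
\Xi_{h_1h_2h_3}(M)=\Xi_{h_1}(M)+\Xi_{h_2}(M^{h_1})+\Xi_{h_3}\bigl((M^{h_1})^{h_2}\bigr).
\]
Only the last term involves $\epsilon_1\epsilon_2\epsilon_3$. Each of the two substitutions raises the degree by at least one, so only the quadratic terms displayed above contribute in degree $4$. In that degree the coefficient of $\epsilon_1\epsilon_2\epsilon_3$ is
\[
\sum_{k_1+\dots+k_4=j_1+j_2+j_3-1}\chi\bigl(\partial_{j_2}\partial_{j_1}(k_1,k_2,k_3,k_4)\bigr)M_{k_1}M_{k_2}M_{k_3}M_{k_4}.
\]
The $(1,1)$ entry gives (1), since $[T]\tr H(M)$ is additive and contributes nothing.

For (2), take the part of degree $2$ of the coefficient of $\epsilon_1\epsilon_2T^2$ in $H_{h_1}(M)H_{h_2}(M^{h_1})$. The product of the two linear terms from \eqref{eq:Hlin} is divisible by $T^4$. What remains comes from substituting \eqref{eq:Mquad} for $h_1$ into \eqref{eq:Hlin} for $h_2$, and this gives (2).
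\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction1}]
By part (1) of the main theorem it suffices to treat $\ve{a}$. In case (e), let $\Omega$ be the sum of the four indices obtained by adding $c$ to one entry of $(a,b,a,b)$. The harmonic product of $(a,b,a,b)$ and $(c)$ shows that $Z_T(z_{\ve{a}})\equiv-4Z_T(\Omega)$ modulo $T^2$. Proposition~\ref{prop:test}~(1) applies to $\Omega$, because
\[
2\Omega=z_{(a,a+c;b,b;\emptyset)}+z_{(a,a;b,b+c;\emptyset)}.
\]

In the following list, an arrow labelled $j$ means that we apply $\partial_j$ and discard a nonzero constant factor:
\begin{align*}
\text{(a)}\quad&(a,b,a,b)\xrightarrow{a+2}(b-2,a,b)-(a,b-2,b)+(a,b,b-2)\\
&\hphantom{(a,b,a,b)}\xrightarrow{a+2}(b-2,b-2)-(b-4,b),\\
\text{(b)}\quad&(a,b,a,b)\xrightarrow{2a-1}(3,a,b)-(a,3,b)+(a,b,3)\xrightarrow{5}(a-2,b)-(a,a),\\
\text{(c)}\quad&(a,b,b,b)+(b,b,a,b)\xrightarrow{b}(a,b,b)-(b,a,b)+(b,b,a)\xrightarrow{b}(a,b)-(b,a),\\
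\text{(d)}\quad&(3,1,3,5)+(3,5,3,1)\xrightarrow{3}(1,3,5)-(3,1,5)+(3,5,1)\xrightarrow{3}(1,5)-(3,3),\\
\text{(e)}\quad&\Omega\xrightarrow{b}(a+c,b,a)+(a,b+c,a)+(a,b,a+c)\xrightarrow{a+c}(a,b)-(b,a).
\end{align*}
Two of the discarded factors are differences, namely $\binom{2a-2}{a-1}-\binom{2a-2}{a+1}$ in (b) and $\binom{a+c-1}{a+1}-\binom{a+c-1}{a-1}$ in (e). Both are positive, the latter because $c\ge a+3$.

The function $\chi(k,l)$ is antisymmetric and vanishes only for $k=l$, so $\chi$ is nonzero at the end of each chain. Hence $\theta=[T]Z_T(z_{\ve{a}})$ satisfies $\theta\langle j_1,j_2,j_3\rangle\ne0$, where $j_1,j_2$ are the two labels and $j_3$ is determined by the weight.

It remains to find another order that gives $0$. In (a) we have $j_3=2b-3$ and $\partial_{2b-3}(a,b,a,b)=0$. In (b) we have $\partial_5(a,b,a,b)=0$. In the other cases we move $j_1$ to the last place, so that $\chi$ is applied to indices of weight $j_1-1$. If $j_1=3$, the result is $0$ because $\chi(1,1)=0$. If $j_1=5$, these indices must contain the entry $1$, whereas all the initial entries are at least $3$. But $\partial_j$ cannot create a $1$ from entries $k,l\ge3$, since $k+l=j+1$ then implies $\omega_j(k)=\omega_j(l)$. So the result is again $0$, and $\theta\notin\RR$.
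\end{proof}

\subsection{Proof of Lemma~\ref{lem:obstruction2}}
We keep the notation of the previous subsection and put $d=a+1$.

\begin{proof}[Proof of Lemma~\ref{lem:obstruction2}]
For $\ve{a}=(a;b;d)$, the harmonic product gives
\[
Z_T(z_{\ve{a}})=\zeta_T(a,b)\zeta_T(d)-\zeta_T(a+d,b)-\zeta_T(a,b+d).
\]
The coefficient of $T^2$ in the first term lies in $\RR$ by \eqref{eq:depth2}, since both factors are divisible by $T$. Let $\theta$ be the coefficient of $T^2$ in the rest. Proposition~\ref{prop:test}~(2) gives
\begin{align*}
\theta\langle3,5\rangle&=6,&\theta\langle5,3\rangle&=1&&\text{if }a=1,\\
\theta\langle5,9\rangle&=168,&\theta\langle9,5\rangle&=-84&&\text{if }a=3.
\end{align*}
For $\ve{a}'$ these numbers only change sign. This proves the assertions about $T^2$.

For $T^3$ we return to the matrices of Subsection~\ref{sec:first}. Put $D=\diag(1,s)$. By \eqref{eq:shape},
\[
DQ_{g_j(\epsilon)}D^{-1}=1+\epsilon\bigl(sL_j+O(s^2)\bigr),
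\]
where $L_j$ is the coefficient of $\zeta(j)$ in $\left(\begin{smallmatrix}\lambda&\gamma'\\\gamma&\lambda'\end{smallmatrix}\right)$. Since $g\mapsto Q_g$ is multiplicative, \eqref{eq:entries} gives
\begin{align*}
([T^3]F')\langle i,j,k\rangle&=(L_iL_jL_k)_{22},\\
([T^3]F)\langle i,j,k\rangle&=(L_iL_jL_k)_{11}-(L_i)_{21}(L_jL_k)_{12}\\
&\qquad-(L_j)_{21}(L_iL_k)_{12}-(L_k)_{21}(L_iL_j)_{12}.
\end{align*}
By \eqref{eq:entries} and \eqref{eq:linear}, the entries of $L_j$ are polynomials in $v$, $w$, and the $t_c$. We may therefore set $v=t_c=0$ and $w=1$. Then only alternating indices occur, and \eqref{eq:depth1} and \eqref{eq:depth2} give
\[
L_b=-\binom d2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
L_{2d+1}=\begin{pmatrix}\chi(a,b)-d&0\\0&-\chi(a,b)-d\end{pmatrix}.
\]
The value at $\langle b,b,2d+1\rangle$ minus the value at $\langle b,2d+1,b\rangle$ is therefore $4\binom d2^2\chi(a,b)$ for $F$ and $-2\binom d2^2\chi(a,b)$ for $F'$. Both are nonzero. The only indices of the relevant weight $4d$ are $(a,b,a,b)$ in $F$ and $(b,a,b,a)$ in $F'$. Hence neither $[T^3]\zeta_T(a,b,a,b)$ nor $[T^3]\zeta_T(b,a,b,a)$ belongs to $\RR$.
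\end{proof}

\end{document}
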